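\documentclass{amsart}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\LL}{\mathbb L}
\newcommand{\K}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Alg}{\mathrm{Alg}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
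\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{The exact range of Lie models in tame and mild homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu\`es models $(r-1)$-connected spaces by spectral Lie algebras when each prime $p$ is inverted above degree $p(r-1)$. For $r$ even and $p$ odd we extend this equivalence, on homotopy categories, to degree $pr-3$. Simply connected spaces thus have integral Lie models up to degree $2p-3$ instead of $p$. We prove that the new bound is optimal, that the old one is optimal in all other cases, and that no such extension exists for $\infty$-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dwyer's tame homotopy theory \cite{Dwy79} describes $(r-1)$-connected spaces, for $r\geq3$, by dg Lie algebras over $\Z$, provided each prime $p$ is invertible in the homotopy groups of degree $>r+2p-4$. To compare results of this kind, fix $r\geq2$ and call a \emph{bound} any function $s$ from the primes to the integers $\geq r$. Put
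$$R_m=\Z[1/p : s(p)<m].$$
Let $\mc C$ be the $\infty$-category $\mc S_*$ of pointed spaces, or that of algebras over the spectral Lie operad $\LL$, or over $\LL(\Z)=H\Z\otimes\LL$. We write $\mc C^{r,s}$ for the full subcategory of $(r-1)$-connected objects whose $\pi_m$ is an $R_m$-module for all $m$. The bound of Hess's mild homotopy theory \cite{Hes93} is $\mu_r(p)=p(r-1)$, and Gu\`es recently proved the following.

\begin{thm}[{\cite[Theorems A and B]{Gue26}}]\label{gues}
There are equivalences of $\infty$-categories
$$\mc S_*^{2,\mu_2}\simeq\Alg(\LL(\Z))^{2,\mu_2},\qquad \mc S_*^{r,\mu_r}\simeq\Alg(\LL)^{r,\mu_r}\quad(r\geq2).$$
\end{thm}

The number $p(r-1)$ also limits the dimension of the complexes for which Anick constructs Lie models \cite{Ani89}. For $r=2$, the commutative models of Scheerer \cite{Sch88} and the filtered $E_\infty$-models of Cirici and Horel \cite{CH26} stay within the same range. It is a natural barrier: brackets of length $p$ appear one degree higher, and with them the $p$-th stage of Heuts's tower \cite{Heu21}, where the Tate constructions no longer vanish.

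In this note we cross this barrier and find out exactly how far one can go. Our first result doubles the range for simply connected spaces. Where Theorem \ref{gues} inverts $(k-1)!$ in $\pi_k$, it suffices to invert $\lfloor k/2+1\rfloor!$.

\begin{thmalpha}\label{A}
The homotopy category of pointed simply connected spaces whose $\pi_k$ is a $\Z[\frac1{\lfloor k/2+1\rfloor!}]$-module for all $k\geq3$ is equivalent to the homotopy category of $1$-connected $\LL(\Z)$-algebras satisfying the same condition. The equivalence preserves homotopy groups.
\end{thmalpha}

In particular, for $p$ odd, simply connected $p$-local $(2p-3)$-types and the homotopy classes of maps between them are described by Lie algebras over $\Z_{(p)}$. There is no finiteness hypothesis. For general $r$, define
$$\sigma_r(p)=\begin{cases}pr-3&\text{if $r$ is even and $p$ is odd,}\\ p(r-1)&\text{otherwise.}\end{cases}$$
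For $r$ even, this exceeds the mild bound at every prime $p\geq5$. The condition in Theorem \ref{A} is the one given by $\sigma_2$. For a bound $s\leq\sigma_r$ put
$$\kappa=\inf\Bigl\{\,2p-3-\Bigl\lfloor\frac{s(p)-1}{r-1}\Bigr\rfloor\ :\ s(p)>p(r-1)\Bigr\}.$$
Then $\kappa\geq1$, because $(pr-4)/(r-1)\leq2p-4$ for $p\geq5$. If $s\leq\mu_r$ then $\kappa=\infty$.

\begin{thmalpha}\label{B}
Let $r\geq2$ and $s\leq\sigma_r$. There are an $\infty$-category $\mc A^{r,s}$ and essentially surjective functors
$$\mc S_*^{r,s}\longleftarrow\mc A^{r,s}\longrightarrow\Alg(\LL)^{r,s}$$
which induce maps with $(\kappa-1)$-connected fibers on all mapping spaces. They give an equivalence
$$\Ho\mc S_*^{r,s}\simeq\Ho\Alg(\LL)^{r,s}$$
that preserves homotopy groups.
\end{thmalpha}

The case $s=\mu_r$ recovers Theorem \ref{gues}, which we do not use. Beyond the mild bound, Theorem \ref{B} does not give an equivalence of $\infty$-categories. Our last result shows that this is unavoidable, and that $\sigma_r$ cannot be raised at any prime.

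\begin{thmalpha}\label{C}
Let $r\geq2$ and let $s$ be any bound.
\begin{enumerate}
\item An equivalence of $\infty$-categories $\mc S_*^{r,s}\simeq\Alg(\LL)^{r,s}$ preserving homotopy groups exists if and only if $s\leq\mu_r$.
\item An equivalence $\Ho\mc S_*^{r,s}\simeq\Ho\Alg(\LL)^{r,s}$ preserving homotopy groups exists if and only if $s\leq\sigma_r$.
\end{enumerate}
For $r=2$, both statements also hold with $\LL(\Z)$ in place of $\LL$.
\end{thmalpha}

The idea behind Theorem \ref{B} is that the Tate constructions need not vanish: it is enough that their homotopy groups have a gap around degree $0$. The objects of $\mc A^{r,s}$ are Sullivan algebras, that is, $E_\infty$-algebras obtained by attaching free cells. Each has two realizations, a space and a Lie algebra. It fails to compute their cohomology because of Tate constructions for the symmetric groups. We form our algebras over a category of synthetic spectra, which has the effect of truncating the operations of arity $\ell$ below degree $1-\ell$. For $\ell\geq p$ only a narrow band of homotopy groups is left. The Tate cohomology of $\Sigma_p$ repeats this band with period $2p-2$, and for $r$ even the copies miss the degrees $-1$, $0$ and $1$. These three degrees control the lifting of objects, of maps and of homotopies.

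Several ingredients come from elsewhere. Comparing $E_\infty$-algebras with spaces along Postnikov towers is Mandell's method \cite{Man01}. The two realizations are related to partition Lie algebras and their integration \cite{BM19,RiL23}. Cirici and Horel \cite{CH26} use the canonical filtration on cochains for a purpose close to that of our truncation. Synthetic spectra are due to Pstr\k{a}gowski \cite{Pst23}, who used them in the stable setting to construct equivalences of homotopy categories that do not come from equivalences of $\infty$-categories \cite{Pst21}.

\subsection{Outline}
Section \ref{sec:norm} establishes the gap in the Tate constructions. Section \ref{sec:sullivan} defines $\mc A^{r,s}$ and shows that its objects compute the cohomology of both realizations within the gap. Theorems \ref{A} and \ref{B} follow in Section \ref{sec:main}, and Theorem \ref{C} is proved in Section \ref{sec:sharp}. We do not discuss the non-simply connected theory of \cite{Gue26}.

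\subsection{Conventions}
As in \cite{Gue26}, $\LL$ is the operad of derivatives of the identity, so $\LL(j)$ is a wedge of copies of $S^{1-j}$. We write $t_n$ for Postnikov truncation, $t_{\geq n}$ for connective covers, $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\Sym^jE=(E^{\otimes j})_{h\Sigma_j}$. A spectrum is $c$-connective if its homotopy vanishes below degree $c$. A functor $\Theta$ \emph{preserves homotopy groups} if there are natural isomorphisms $\pi_k\Theta X\cong\pi_kX$.

\section{Synthetic Eilenberg--Mac Lane objects and the norm map}\label{sec:norm}

Let $\mc M\subset\Sp$ be the full subcategory of finite sums of spheres $\Sigma^i\Sph$ and Moore spectra $\Sigma^i\Sph/e$, with $i\in\Z$ and $e$ odd. It is closed under tensor products. Let $\Syn$ be the stable $\infty$-category of additive functors $\mc M^{\mathrm{op}}\to\Sp$, with the Day convolution and the pointwise $t$-structure. For a spectrum $E$ put
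$$YE=\map(-,E),\qquad \nu E=t_{\geq0}YE.$$
We use the following formal properties of this construction (cf.\ \cite[\S2]{Pst23}). The restriction of $\nu$ to $\mc M$ is symmetric monoidal, and $\map(\nu P,G)=G(P)$ for $P\in\mc M$. Tensor products of connective objects are connective. The inclusion of $\mc M$ extends to a symmetric monoidal functor $\re\colon\Syn\to\Sp$ which is left adjoint to $Y$.

Call $E\to E''$ a \emph{cover} if $[P,E]\to[P,E'']$ is onto for all $P\in\mc M$. By its definition, $\nu$ preserves sums, filtered colimits, and those fiber sequences $E'\to E\to E''$ whose second map is a cover.

An object of $\Syn$ has \emph{weight $\geq w$} if it lies in the localizing subcategory generated by the $\nu P$ with $P\in\mc M$ $w$-connective. Weights add under tensor products.

\begin{lemma}\label{weight}
If $E$ is $w$-connective, then $\nu E$ has weight $\geq w$ and $\re\nu E\to E$ is an equivalence.
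\end{lemma}

\begin{proof}
Let $P_0\to E$ be the sum of all maps to $E$ from $w$-connective objects of $\mc M$. It is a cover, because any map $\Sigma^{w-1}\Sph/e\to E$ factors through the top cell. It is onto on homotopy groups, so its fiber $E_1$ is $w$-connective. Iterate to get fiber sequences $E_{i+1}\to P_i\to E_i$. The fiber $F_i$ of $\nu E\to\Sigma^i\nu E_i$ is an iterated extension of the $\Sigma^j\nu P_j$ with $j<i$. Hence it has weight $\geq w$, and $\re F_i$ is the fiber of $E\to\Sigma^iE_i$. By connectivity, $\colim F_i=\nu E$ and $\colim\re F_i=E$.
\end{proof}

\begin{defn}
For an abelian group $\pi$ and $m\geq2$, put $\K(\pi,m)=\Sigma\,\nu(\Sigma^{m-1}H\pi)$.
\end{defn}

This object is $1$-connective, has weight $\geq m-1$, and has realization $\Sigma^mH\pi$. It vanishes on $m$-connective objects of $\mc M$, so $\map(G,\K(\pi,m))=0$ whenever $G$ has weight $\geq m$.

For the rest of this section, fix $\pi$, $m$ and arbitrary abelian groups $B_r,\dots,B_n$. Put
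$$G=\bigoplus_{k=r}^n\K(B_k,k),\qquad M=\re G,\qquad N=\Sigma^mH\pi.$$
Realization gives a $\Sigma_\ell$-equivariant cofiber sequence, which defines $Q_\ell$ and $C_\ell$:
$$Q_\ell=\map(G^{\otimes\ell},\K(\pi,m))\longrightarrow\map(M^{\otimes\ell},N)\longrightarrow C_\ell.$$

\begin{lemma}\label{easy}
\leavevmode
\begin{enumerate}
\item If $\ell(r-1)\geq m$, then $Q_\ell=0$.
\item We have $C_0=0$, and $\pi_iC_\ell=0$ for $i>-\ell$.
\item If $n<m$, then $\pi_{-1}C_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $G^{\otimes\ell}$ has weight $\geq\ell(r-1)$, which gives (1). It is $\ell$-connective, and $C_\ell=\map(G^{\otimes\ell},\Sigma\,t_{-1}Y(\Sigma^{m-1}H\pi))$, which gives (2). The same formula identifies $\pi_{-1}C_1$ with the group of natural transformations $\bigoplus_kH^{k-1}(-;B_k)\to H^m(-;\pi)$ on $\mc M$. If $k-1\leq m-2$ for all $k$, then the source or the target vanishes on each sphere and each Moore spectrum. This gives (3).
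\end{proof}

The next proposition is where the bound $pr-3$ comes from.

\begin{prop}\label{tate}
Suppose that $r$ is even, $q$ is an odd prime, $(q-1)!$ is invertible in $\pi$, and
$$m\leq qr-3,\qquad q\leq\ell\leq\frac{m-1}{r-1}.$$
Then $\pi_i(Q_\ell^{t\Sigma_\ell})=0$ for $-1\leq i\leq2q-3-\ell$.
\end{prop}

\begin{proof}
The hypotheses imply $q\geq5$ and $\ell\leq2q-4$. In the first two steps we show, under additional assumptions, that $Q_\ell$ is bounded and
\begin{equation}\label{vanish}
\hat H^{j-i}(\Sigma_\ell;\pi_jQ_\ell)=0\qquad\text{for all $j$ and }-1\leq i\leq2q-2-\ell.
\end{equation}
This implies the conclusion with one degree to spare.

\textbf{Step 1: the $B_k$ are finitely generated.}
Choose a complement to the $2$-torsion subgroup in each $B_k$, take its Moore spectrum in degree $k$, and let $P\in\mc M$ be the sum of these. Consider the evident map $P\to M$ after inverting $(q-1)!$, which does not affect maps into $\K(\pi,m)$. It is a cover, summand by summand, since a sphere or Moore spectrum with nonzero cohomology in degree $k$ has dimension $\leq k+1$. Its fiber is $(r+2q-3)$-connective, since the first $p$-torsion in $\pi_*\Sph$ is in degree $2p-3$. By Lemma \ref{weight}, the fiber of $(\Sigma\nu\Sigma^{-1}P)^{\otimes\ell}\to G^{\otimes\ell}$ then has weight $\geq\ell(r-1)+2q-3\geq m$. Therefore
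$$Q_\ell\simeq\map\bigl((\Sigma\nu\Sigma^{-1}P)^{\otimes\ell},\K(\pi,m)\bigr)\simeq t_{\geq1-\ell}\map(P^{\otimes\ell},N).$$
The second equivalence is given by realization, so it is equivariant. In particular $Q_\ell$ is bounded, and by Lemma \ref{easy}(2) it is also the $(1-\ell)$-connective cover of $\map(M^{\otimes\ell},N)$.

Fix $j\geq1-\ell$ and a prime $p$. We compute the $p$-primary part of \eqref{vanish}, and may assume $q\leq p\leq\ell$. Since $\ell<2p$, the subgroup $\Sigma_p$ contains a Sylow $p$-subgroup of $\Sigma_\ell$, so it suffices to treat $\Sigma_p$.

The cellular chain complex $C$ of $P$ is a finite sum of complexes $D[k]$ with $k\geq r$, where $D$ is either $\Z$ or $\Z\xrightarrow{e}\Z$ in degrees $1,0$. The complex $\Hom(C^{\otimes(\ell-p)},\pi[m])$ is quasi-isomorphic to a finite sum of shifted abelian groups $W[u]$ with $u\leq m-r(\ell-p)$. Now expand $C^{\otimes p}$. The mixed terms are induced from proper Young subgroups, whose order is prime to $p$, and contribute nothing. Up to a sign twist when $k$ is odd, the remaining summands of $\pi_jQ_\ell$ are
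$$H^a(D^{\otimes p};W),\qquad\text{where } d=u-pk\ \text{ and }\ a=d-j\geq0.$$
As $m\leq pr-3$, we have $d\leq-3-r(\ell-p)-p(k-r)$. For $k>r$ this contradicts $d\geq j\geq1-\ell$. Thus $k=r$ is even, there is no sign twist, and
$$1-\ell\leq j\leq d\leq-3.$$

Recall that for trivial coefficients the $p$-primary part of $\hat H^t(\Sigma_p;-)$ vanishes unless $t\equiv0,-1$. Here and below, congruences are modulo $2p-2$. If $D=\Z$, then $a=0$ and we get a contribution only for $i\equiv d,d+1$.

If $D=(\Z\xrightarrow{e}\Z)$, then $D^{\otimes p}$ is the exterior algebra $\bigwedge^*\Z^p$ on the permutation module, with differential $e\partial$, where $\partial$ is the exact Koszul differential. Let $K_a$ be the kernel of $\partial$ in degree $a$. Then $K_0=\Z$, $K_a=0$ unless $0\leq a<p$, and $H_a(D^{\otimes p})=K_a/e$. Universal coefficients give an exact sequence
$$0\to\Hom(K_{a-1},W/e)\to H^a(D^{\otimes p};W)\to\Hom(K_a,{}_eW)\to0,$$
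where ${}_eW$ is the kernel of $e$ on $W$. For $0<a<p$, the middle term of $0\to K_a\to\bigwedge^a\Z^p\to K_{a-1}\to0$ is induced from $\Sigma_a\times\Sigma_{p-a}$. So for a trivial module $W'$ and $0\leq a<p$ we have, $p$-locally,
$$\hat H^t(\Sigma_p;\Hom(K_a,W'))\cong\hat H^{t+a}(\Sigma_p;W').$$
Taking $t=j-i$, the right-hand term of the universal coefficient sequence contributes only for $i\equiv d,d+1$. The left-hand term contributes only for $i\equiv d-1,d$, and it is present only when $d-1\geq j$.

In every case $i$ is congruent to an integer in $[1-\ell,-2]$. This excludes the values $-1\leq i\leq2p-2-\ell$ and proves \eqref{vanish}.

\textbf{Step 2: $\pi$ is a character group.}
Let $\pi=W^\vee=\Hom(W,\mathbb Q/\Z)$, with the $B_k$ arbitrary. Writing each $B_k$ as the union of its finitely generated subgroups gives $G=\colim G_\alpha$ and $Q_\ell=\lim Q_{\ell,\alpha}$. By Step 1, $\pi_jQ_{\ell,\alpha}$ is naturally the character group of $H_{m-j}(M_\alpha^{\otimes\ell};W)$ for $j\geq1-\ell$, and is zero otherwise. The character groups of a filtered system have no higher limits. So $Q_\ell$ is bounded, and $\pi_jQ_\ell$ is the character group of the colimit. Tate cohomology commutes with filtered colimits and satisfies $\hat H^t(\Sigma_\ell;V^\vee)\cong\hat H^{-t-1}(\Sigma_\ell;V)^\vee$. Hence \eqref{vanish} passes to the limit.

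\textbf{Step 3: the general case.}
Consider the pure exact sequence $0\to\pi\to\pi^{\vee\vee}\to J\to0$, in whose terms $(q-1)!$ is invertible. By Kulikov's theorem \cite[\S18]{Fuc70}, $\Z$ has pure global dimension one. So $J$ is pure-injective, hence a summand of $J^{\vee\vee}$. By Step 2, the Tate constructions for the coefficients $\pi^{\vee\vee}$ and $J$ have no homotopy in degrees $[-1,2q-2-\ell]$. By purity, $H\pi^{\vee\vee}\to HJ$ is a cover, so $\K(\pi,m)$ is the fiber of $\K(\pi^{\vee\vee},m)\to\K(J,m)$. The long exact sequence finishes the proof.
\end{proof}

\begin{cor}\label{norm}
Let $s\leq\sigma_r$ and let $\pi$ be an $R_m$-module. For every $\ell\geq0$, consider the map
$$(Q_\ell)_{h\Sigma_\ell}\longrightarrow\map(M^{\otimes\ell},N)^{h\Sigma_\ell}$$
given by realization and the norm. Its cofiber has $\pi_i=0$ for $0\leq i\leq\kappa$, and also for $i=-1$ if $n<m$.
\end{cor}

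\begin{proof}
The cofiber is an extension of $C_\ell^{h\Sigma_\ell}$ by $Q_\ell^{t\Sigma_\ell}$. Lemma \ref{easy} deals with the former. The latter is zero if $\ell!$ is invertible in $R_m$ or if $\ell(r-1)\geq m$. Otherwise, the least prime $q$ not invertible in $R_m$ satisfies $q\leq\ell$ and $q(r-1)<m\leq s(q)$. This forces $r$ to be even, $q$ to be odd, and $m\leq qr-3$. Proposition \ref{tate} applies, and $2q-3-\ell\geq\kappa$.
\end{proof}

\section{The $\infty$-category of synthetic Sullivan algebras}\label{sec:sullivan}

We treat spaces and Lie algebras simultaneously. Let $\mc C$ be $\mc S_*$ or $\Alg(\LL)$, with its stabilization adjunction $\Sigma^\infty\colon\mc C\rightleftarrows\Sp\colon\Omega^\infty$. For Lie algebras, these functors are derived indecomposables and the trivial algebra functor. Put $\Sigma^\infty_+=\Sph\oplus\Sigma^\infty$. We need three facts.
\begin{itemize}
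\item[(a)] The functor $\Sigma^\infty_+\colon(\mc C,\times)\to(\Sp,\otimes)$ is symmetric monoidal.
\item[(b)] The functor $\Sigma^\infty$ preserves connectivity, and $\Omega^\infty$ preserves sifted colimits of connective spectra. If $M$ is $c$-connective with $c\geq1$, the counit $\Sigma^\infty\Omega^\infty M\to M$ has $2c$-connective fiber.
\item[(c)] If $X$ is $1$-connected, then $X=\lim t_mX$, and $t_mX$ is the fiber of a map $t_{m-1}X\to\Omega^\infty\Sigma^{m+1}H\pi_mX$.
\end{itemize}
These are classical for spaces. For Lie algebras, (a) is condition (4*) in the introduction of \cite{BH26}. Facts (b) and (c) follow from the natural exhaustive Chevalley--Eilenberg filtration of $\Sigma^\infty L$, whose graded pieces are the $\Sym^jL$ for $j\geq1$. For instance, it shows that the cofiber of $\Sigma^\infty t_mL\to\Sigma^\infty t_{m-1}L$ is $(m+1)$-connective with bottom homotopy group $\pi_mL$, and this produces the map in (c). The same argument gives (c) for $\LL(\Z)$-algebras.

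To avoid finiteness hypotheses, we replace linear duality by the Yoneda embedding. Passing to a larger universe, put
$$\mc V=\mathrm{Ind}(\Syn^{\mathrm{op}}),\qquad\mc W=\mathrm{Ind}(\Sp^{\mathrm{op}}).$$
Their objects are the exact spectrum-valued functors on $\Syn$ and on $\Sp$, with pointwise limits and colimits. Both are presentably symmetric monoidal, and the contravariant functors $G\mapsto hG=\map(G,-)$ are symmetric monoidal. Realization extends to a symmetric monoidal left adjoint $\re\colon\mc V\to\mc W$ with $\re hG=h\re G$. By (a), each $X\in\mc C$ has an augmented commutative algebra of cochains $\mc O(X)=h\Sigma^\infty_+X$ in $\mc W$.

\begin{defn}
A \emph{synthetic Sullivan algebra} is an augmented commutative algebra in $\mc V$ of the form $A=\colim A_m$, where $A_{r-1}=\one$ and
$$A_m=A_{m-1}\otimes_{\Sym h(\Sigma\K(B_m,m))}\one$$
for some $R_m$-module $B_m$ and some map from $h(\Sigma\K(B_m,m))$ to the augmentation ideal of $A_{m-1}$. We write $\mc A^{r,s}$ for the opposite of the full subcategory spanned by these algebras.
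\end{defn}

The \emph{realization} $|A|\in\mc C$ of an augmented algebra $A$, if it exists, is defined by
$$\Map_{\mc C}(X,|A|)\simeq\Map_{\mathrm{CAlg}^{\mathrm{aug}}(\mc W)}(\re A,\mc O(X)).$$
We have $|\Sym hG|=\Omega^\infty\re G$, and realization takes colimits of algebras to limits. So for a synthetic Sullivan algebra, $|A_m|$ is the fiber of a map $|A_{m-1}|\to\Omega^\infty\Sigma^{m+1}HB_m$. Thus $|A|$ exists, its Postnikov tower is $(|A_m|)$, and $\pi_m|A|=B_m$. This defines the two functors $\mc A^{r,s}\to\mc C^{r,s}$ of Theorem \ref{B}.

We want to compare $A$ with $\mc O(|A|)$ one cell at a time. A pushout $A\otimes_{\Sym T}\one$ has an exhaustive increasing filtration with graded pieces $A\otimes\Sym^j(\Sigma T)$. It is obtained by forming the pushout in filtered algebras, with $A$ in filtration $0$ and $T$ in filtration $1$. It is natural and is preserved by $\re$. The next lemma matches it with a filtration on cochains.

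Let $X\in\mc C$ be $1$-connected, let $M$ be a $1$-connective spectrum, and let $k\colon\Sigma^\infty X\to\Sigma M$ be a map. Write $X_k$ for the fiber of $X\to\Omega^\infty\Sigma M$, and put
$$\Phi=\Sigma^\infty_+X_k,\qquad\Psi=\mc O(X)\otimes_{\Sym h(\Sigma M)}\one.$$
The pullback square defining $X_k$ gives a natural map $\Psi\to h\Phi$. Let $(\Psi_j)$ be the above filtration of $\Psi$.

\begin{lemma}\label{filtration}
There is a tower $\Phi\to\dots\to\Phi_1\to\Phi_0$, with $\Phi\to\Phi_j$ having $(j+1)$-connective fiber, such that $\Psi\to h\Phi$ is induced by compatible maps $\Psi_j\to h\Phi_j$. On $j$-th graded pieces, these maps are identified with
$$\mathrm{id}\otimes\mathrm{Nm}\colon\ \mc O(X)\otimes\Sym^j(hM)\longrightarrow\mc O(X)\otimes h(\Sym^jM).$$
\end{lemma}

Here $h(\Sym^jM)=h(M^{\otimes j})^{h\Sigma_j}$, and $\mathrm{Nm}$ is the norm.

\begin{proof}
Fix $X$, and regard everything as a functor on the $\infty$-category $\mc U$ of pairs $(M,k)$. This category has finite colimits and a final object, so Goodwillie calculus applies \cite[\S6.1]{HA}. Its pushouts are computed on $M$.

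\textbf{The tower.}
By (a), $\Lambda=\Sigma^\infty_+\Omega^\infty M$ is an augmented commutative ring spectrum. As a functor of $M$ it preserves finite coproducts and sifted colimits, hence suspensions. Its derived indecomposables are therefore $\colim_i\Omega^i\Sigma^\infty\Omega^\infty\Sigma^iM$, which is $M$ by (b). Let $I^j$ be the derived powers of its augmentation ideal \cite{KP17,BM19}. These are $\Lambda$-modules, they are $jc$-connective if $M$ is $c$-connective, and $I^j/I^{j+1}\simeq\Sym^jM$ with $\Lambda$ acting through its augmentation.

The group $\Omega^\infty M$ acts on $X_k$ with homotopy quotient $X$. So $\Phi$ is a $\Lambda$-module with $\Sph\otimes_\Lambda\Phi\simeq\Sigma^\infty_+X$. Put $\Phi_j=(\Lambda/I^{j+1})\otimes_\Lambda\Phi$. The layers of this tower are the $j$-homogeneous functors $\Sigma^\infty_+X\otimes\Sym^jM$, and the fiber of $\Phi\to\Phi_j$ is $(j+1)c$-connective. Each application of Goodwillie's construction $T_j$ raises this connectivity estimate by one, so the $j$-excisive approximation of the fiber vanishes (as in \cite[\S1]{Goo03}). Hence $(\Phi_j)$ is the Taylor tower of $\Phi$.

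The functor $h\colon\Sp\to\mc W^{\mathrm{op}}$ is exact and preserves sequential colimits, so it preserves Taylor towers. The functor $\Psi_j\colon\mc U\to\mc W^{\mathrm{op}}$ is $j$-excisive, as one sees from its graded pieces. The universal property of the Taylor tower now gives the maps $\Psi_j\to h\Phi_j$.

\textbf{The layers.}
The case $j=0$ is clear. For $j\geq1$, the map on graded pieces amounts by the Yoneda lemma to a $\Sigma_j$-invariant natural transformation $D_j\Phi\to\Sigma^\infty_+X\otimes M^{\otimes j}$. Restricting to pointed objects of $\mc U$, that is to $k=0$, and taking cross effects is an equivalence from $j$-homogeneous functors to symmetric multilinear functors \cite[6.1.2.11, 6.1.4.7]{HA}. The cross effect of $M^{\otimes j}$ is a product of $j!$ copies of $M_1\otimes\dots\otimes M_j$, freely permuted by $\Sigma_j$. So invariant transformations from a $j$-homogeneous functor $D$ to $\Sigma^\infty_+X\otimes M^{\otimes j}$ correspond to symmetric transformations
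$$\mathrm{cr}_jD\longrightarrow\Sigma^\infty_+X\otimes M_1\otimes\dots\otimes M_j.$$
The norm corresponds to an equivalence, and it suffices to show that our map does too.

For $k=0$ we have $\Psi=\mc O(X)\otimes\Sym hM$ and $\Phi=\Sigma^\infty_+X\otimes\Lambda$. Since $\Psi\to h\Phi$ is multiplicative, its $j$-th component comes from the diagonal of $\Lambda$ followed by the projections, $\Lambda\to\Lambda^{\otimes j}\to M^{\otimes j}$. On cross effects this gives the tensor product of the counits $\Sigma^\infty\Omega^\infty M_i\to M_i$. By (b), it is an equivalence after multilinearization.
\end{proof}

\begin{prop}\label{gap}
Let $s\leq\sigma_r$, let $A$ be a synthetic Sullivan algebra, and let $\pi$ be an $R_m$-module with $m\geq r$. The cofiber $Z$ of the natural map
$$A(\K(\pi,m))\longrightarrow\map(\Sigma^\infty_+|A|,\Sigma^mH\pi)$$
has $\pi_iZ=0$ for $0\leq i\leq\kappa$. If $A=A_n$ with $n<m$, then also $\pi_{-1}Z=0$.
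\end{prop}

\begin{proof}
Both sides are the colimits of their values on the $A_n$, so we may assume $A=A_n$. Fix $i$ in the asserted range, and put $N=\Sigma^mH\pi$.

Consider triples $f=(U,W,\re U\to W)$ with $U\in\mc V$ and $W\in\mc W$. They form a stable $\infty$-category with componentwise colimits and tensor products. The functor
$$Z(f)=\cofib\bigl(U(\K(\pi,m))\to W(N)\bigr)$$
preserves colimits. So the condition $\pi_iZ(f)=0$ is stable under extensions, sums and sequential colimits. We use the triples
$$c(A)=\bigl(A,\mc O(|A|)\bigr),\qquad \mathbf n_j(G)=\bigl(\Sym^jhG,\ h\Sym^j\re G\bigr),\qquad\mathbf n(G)=\bigoplus_{j\geq0}\mathbf n_j(G),$$
whose structure maps are the tautological map and the norm. Norms are compatible with tensor products and with induction, so $\mathbf n(G\oplus G')\simeq\mathbf n(G)\otimes\mathbf n(G')$.

Put $G_t=\K(B_t,t)$ and $G_{>t}=G_{t+1}\oplus\dots\oplus G_n$. We show by induction on $t$ that
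$$\pi_iZ\bigl(c(A_t)\otimes\mathbf n(G_{>t})\bigr)=0.$$
For $t=r-1$ this is Corollary \ref{norm}, and for $t=n$ it is the proposition.

Apply Lemma \ref{filtration} to $X=|A_{t-1}|$ and $X_k=|A_t|$. The tautological map factors as $\re A_t\to\Psi\to h\Phi$, and the first arrow respects the filtrations. Pairing the $j$-th filtration step of $A_t$ with $h\Phi_j$ therefore gives triples $f_0\to f_1\to\dots\to c(A_t)$ with
$$f_j/f_{j-1}\simeq c(A_{t-1})\otimes\mathbf n_j(G_t).$$
By the induction hypothesis, $\pi_iZ$ vanishes on $\colim_jf_j\otimes\mathbf n(G_{>t})$. The map from this triple to $c(A_t)\otimes\mathbf n(G_{>t})$ is an equivalence on first components. On second components, evaluated at $N$, it is a sum of maps
$$\colim_j\map(\Phi_j\otimes E,N)\to\map(\Phi\otimes E,N)$$
with $E$ connective. These are equivalences, because $N$ is bounded above and the connectivity of $\Phi\to\Phi_j$ tends to infinity. This completes the induction.
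\end{proof}

\section{Extending mild and tame homotopy theory}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mc C$ be $\mc S_*$ or $\Alg(\LL)$. Since $C_0=0$, the spectrum $Z$ of Proposition \ref{gap} is unchanged if we replace $A$ by its augmentation ideal $\bar A$ and $\Sigma^\infty_+$ by $\Sigma^\infty$.

\textbf{Objects.}
Let $X\in\mc C^{r,s}$, and suppose we have built $A_{m-1}$ with $|A_{m-1}|\simeq t_{m-1}X$. The next $k$-invariant of $X$ lies in $\pi_{-1}\map(\Sigma^\infty t_{m-1}X,\Sigma^mH\pi_mX)$. As $\pi_{-1}Z=0$, it lifts to $\pi_{-1}\bar A_{m-1}(\K(\pi_mX,m))$, that is, to a map $h(\Sigma\K(\pi_mX,m))\to\bar A_{m-1}$. This defines $A_m$, with $|A_m|\simeq t_mX$ over $t_{m-1}X$. In the limit, $|A|\simeq X$.

\textbf{Mapping spaces.}
Let $A$ and $A'$ be synthetic Sullivan algebras, and fix $g\colon|A'|\to|A|$. Let $F_m$ be the fiber, over the point determined by $g$, of
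$$\Map(A_m,A')\longrightarrow\Map(\re A_m,\mc O(|A'|))=\Map_{\mc C}(|A'|,|A_m|),$$
where the first two spaces consist of maps of augmented algebras. We must show that $\lim F_m$ is $(\kappa-1)$-connected. We have $F_{r-1}=*$. The pushout defining $A_m$ gives a fiber sequence
$$F_m\to F_{m-1}\to\Map(\Sph,Z),$$
where $Z$ is the spectrum of Proposition \ref{gap} for the algebra $A'$ and the group $\pi=B_m$. Its base is $\kappa$-connected, so $F_m\to F_{m-1}$ has $(\kappa-1)$-connected fibers. The Milnor sequence gives the claim.

\textbf{Homotopy groups.}
As $\kappa\geq1$, both realizations are equivalences on homotopy categories. Choose a cell structure on each $A$. It identifies $\pi_m|A|$ with $B_m$ in both cases, and we check that the resulting isomorphism is natural. The truncation $|A|\to|A_m|$ and the fiber inclusion $\Omega^\infty\Sigma^mHB_m\to|A_m|$ are realizations of morphisms in $\mc A^{r,s}$. So is the map $\Omega^\infty\Sigma^mH\varphi$, for any homomorphism $\varphi\colon B'_m\to B_m$. A map $|A'|\to|A|$ induces $\varphi$ on $\pi_m$ exactly when there is a map $|A'_m|\to|A_m|$ compatible up to homotopy with it and with $\Omega^\infty\Sigma^mH\varphi$. This is a condition in $\Ho\mc A^{r,s}$, so it does not depend on $\mc C$.
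\end{proof}

Theorem \ref{A} follows from Theorem \ref{B} for $s=\sigma_2$ and the next lemma. It is a variant of the change of rings in \cite[Corollary 3.8]{Gue26} and \cite[Lemma 3.7.13]{Wu22}.

\begin{lemma}\label{rings}
If $s(p)\leq2p-2$ for all $p$, the forgetful functor $\Alg(\LL(\Z))^{2,s}\to\Alg(\LL)^{2,s}$ is an equivalence of $\infty$-categories.
\end{lemma}

\begin{proof}
The forgetful functor on all algebras preserves limits, homotopy groups and trivial algebras, and its left adjoint is $H\Z\otimes-$. Let $L$ be a $1$-connected $\LL(\Z)$-algebra. The fiber of the counit $H\Z\otimes L\to L$ is $(H\Z/\Sph)\otimes L$, which is $p$-locally $2p$-connective. If $p$ is not invertible in $R_m$, then $2p\geq m+2$. By the Chevalley--Eilenberg filtration, the map induced by the counit on indecomposables also has $(m+2)$-connective fiber after tensoring with $R_m$. Hence the forgetful functor is an equivalence on spaces of maps from $L$ to the trivial algebra $\Sigma^{m+1}H\pi$, for any $R_m$-module $\pi$. Induction over Postnikov towers shows that it is fully faithful and essentially surjective.
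\end{proof}

\section{What goes wrong beyond the bounds}\label{sec:sharp}

The existence statements in Theorem \ref{C} follow from Theorem \ref{B} and Lemma \ref{rings}. For the converses, we show that spaces cannot imitate the free Lie algebra on an Eilenberg--Mac Lane spectrum. This obstruction is of the same nature as the nonexistence of equivariant Moore spaces \cite{Car81}. In this section $\Sigma^\infty$ and $\Omega^\infty$ refer to spaces, and cohomology is reduced with coefficients in $\F_p$.

Fix a prime $p$ and an integer $n$ with $r<n\leq s(p)$. Let $\mc S_n$ and $\mc L_n$ be the $\infty$-categories of $p$-local pointed spaces and spectral Lie algebras with homotopy in degrees $[r,n]$. An equivalence as in Theorem \ref{C} restricts to an equivalence $\Theta$ from $\mc L_n$ to $\mc S_n$, or between their homotopy categories. For a finite-dimensional $\F_p$-vector space $V$ put
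$$F(V)=\Theta\bigl(t_n\free(\Sigma^rHV)\bigr).$$
Then $\pi_rF(V)=V$. The functor $F$ preserves finite coproducts, so that
\begin{equation}\label{additive}
F(V\oplus V')\simeq t_n(F(V)\vee F(V')).
\end{equation}

\begin{lemma}\label{coaction}
There is a map $\gamma\colon F(V)\to t_n\Sigma\Omega F(V)$ inducing an isomorphism on $\pi_r$. It is natural in $V$: coherently if $\Theta$ is a functor of $\infty$-categories, and up to homotopy otherwise.
\end{lemma}

\begin{proof}
The fold map $X\vee X\to X$ has a section and has fiber $\Sigma\Omega X$. By \eqref{additive}, the map $F(V\oplus V)\to F(V)$ induced by addition has fiber $t_n\Sigma\Omega F(V)$. The map induced by the antidiagonal $V\to V\oplus V$ lifts to this fiber, and we call the lift $\gamma$. In the homotopy category, $F(V)$ is a cogroup. Hence $[F(V),-]$ takes the fiber inclusion of a split fibration to an injective homomorphism, and this gives naturality.
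\end{proof}

\begin{prop}\label{noinfty}
For $n=p(r-1)+1$, there is no equivalence of $\infty$-categories $\mc L_n\simeq\mc S_n$ preserving homotopy groups.
\end{prop}

\begin{proof}
Suppose there is one, and put $k=r-1$. The $p$-fold reduced diagonal of $\Omega F(V)$ and the truncation $\Sigma^\infty\Omega F(V)\to\Sigma^kHV$ give a natural map
$$\delta\colon\Sigma^\infty\Omega F(V)\longrightarrow\bigl(\Sigma^{pk}H(V^{\otimes p})\bigr)^{hC_p}.$$
For $V=\F_p$, it sends the bottom class to the Euler class of $k$ copies of the reduced regular representation. This class is nonzero in $H^{(p-1)k}(C_p;\F_p)$. The target of $\Sigma\delta$ is $n$-truncated, so we can compose with $\gamma$. We obtain a natural transformation
$$T(V):=t_n\Sigma^\infty F(V)\longrightarrow\bigl(\Sigma^nH(V^{\otimes p})\bigr)^{hC_p}$$
which is nonzero on $\pi_r$.

But $T$ is additive by \eqref{additive}, so the argument of Pirashvili's vanishing lemma \cite{Pir88} applies. Put $B(V_1,\dots,V_p)=\Sigma^nH(V_1\otimes\dots\otimes V_p)$. The diagonal $\Delta$ is left adjoint to the direct sum, and the inclusion $\mathrm{in}_i$ of each variable is left adjoint to the projection $\mathrm{pr}_i$. Thus
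$$\Nat(T,B\circ\Delta)\simeq\Nat(T\circ\oplus,B)\simeq\prod_i\Nat(T\circ\mathrm{pr}_i,B)\simeq\prod_i\Nat(T,B\circ\mathrm{in}_i)=0$$
as spectra. The homotopy fixed points vanish too, which is a contradiction.
\end{proof}

From now on $\Theta$ is only an equivalence of homotopy categories. Write $F=F(\F_p)$ and $E=\Sigma^rH\F_p$. Let $\iota\in H^rF$ be the fundamental class, represented by $u\colon\Sigma^\infty F\to E$.

\begin{lemma}\label{cohomology}
In degrees $\leq n$, all products in $H^*F$ vanish and $u^*\colon H^*E\to H^*F$ is an isomorphism.
\end{lemma}

\begin{proof}
A product $xy$ is pulled back along the diagonal $\F_p\to\F_p^2$ from the class $\mathrm{pr}_1^*x\cdot\mathrm{pr}_2^*y$ on $F(\F_p^2)$. In degrees $\leq n$ this class is zero by \eqref{additive}.

For $r\leq i\leq n$, the homotopy classes of maps $t_n\free E\to\triv\Sigma^iH\F_p$ form the finite set $H^iE$, and they all factor through $\triv E$. Applying $\Theta$, we see that $H^iF$ has the same order as $H^iE$ and is a quotient of $H^iK(\F_p,r)$. The algebra $H^*K(\F_p,r)$ is generated by Steenrod operations on the fundamental class. So $u^*$ is onto, hence bijective.
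\end{proof}

\begin{prop}\label{noodd}
Suppose that $r$ is odd or $p=2$, and let $n=p(r-1)+1$. There is no equivalence $\Ho\mc L_n\simeq\Ho\mc S_n$ preserving homotopy groups.
\end{prop}

\begin{proof}
Suppose there is one. Let $\theta$ be $\mathrm P^{(r-1)/2}$, or $\mathrm{Sq}^{r-1}$ if $p=2$. The fundamental class $x$ of $\Omega F$ satisfies $\theta x=x^p$. Lemma \ref{coaction} gives natural maps $\gamma^*\colon H^{n-1}\Omega F(V)\to H^nF(V)$. The class $x^p$ is pulled back along the diagonal from the class $\mathrm{pr}_1^*x\cdot\mathrm{pr}_2^*x^{p-1}$ on $\Omega F(\F_p^2)$, which restricts to zero on both summands of $\F_p^2$. As $H^nF(V)$ is additive in $V$, we get $\gamma^*(x^p)=0$. On the other hand, $\gamma^*(\theta x)$ is a unit multiple of $\theta\iota$, which is nonzero by Lemma \ref{cohomology}.
\end{proof}

\begin{prop}\label{noeven}
Suppose that $r$ is even and $p$ is odd, and let $n=pr-2$. There is no equivalence $\Ho\mc L_n\simeq\Ho\mc S_n$ preserving homotopy groups.
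\end{prop}

\begin{proof}
Suppose there is one. The homotopy groups of $\free E$ are finite $p$-groups, hence so are the unstable and stable homotopy groups of $F$. By Lemma \ref{cohomology} and the Hurewicz theorem, $\pi_i^sF=0$ for $r<i<n$. We will show that $\pi_n^sF$ and $\pi_{n+1}^sF$ vanish as well. Then $u^*$ is injective in degree $n+2=pr$, so $\iota^p=\mathrm P^{r/2}\iota\neq0$. This contradicts Lemma \ref{cohomology}, which gives $\iota^2=0$ because $2r\leq n$.

\textbf{Degree $n$.}
Suppose $\pi_n^sF\neq0$. A surjection $\pi_n^sF\to\F_p$ gives a factorization $\Sigma^\infty F\to E'\to E$, where $E'$ has homotopy $\F_p$ in degrees $r$ and $n$ only, and the first map is onto on $\pi_n$. The spectrum $E'$ does not split, since every class in $H^nF$ comes from $E$ and hence vanishes on $\pi_n^sF$. By Cartan's computation, $H^iE\to H^iK(\F_p,r)$ is injective for $i<pr$. So the space $\Omega^\infty E'$ has a nonzero $k$-invariant.

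The Lie algebra $L=\Theta^{-1}\Omega^\infty E'$ is then not a product of two Eilenberg--Mac Lane objects. The indecomposables of $\triv E$ are $\bigoplus_{j\geq1}\Sym^jE$, so $L$ has a nonzero $k$-invariant
$$(k_j)\in\bigoplus_{1\leq j<p}H^{n+1}(\Sym^jE).$$
Let $a$ be a primitive root modulo $p$. Like $\Omega^\infty E'$, the algebra $L$ has a self-map acting by $a$ on both homotopy groups. Hence $a^jk_j=ak_j$, so $k_j=0$ for $j>1$. The map $\free E\to\triv E$ lifts to $L$, so $k_1=0$ too. This is a contradiction.

\textbf{Degree $n+1$.}
Put $D_j(-)=(\LL(j)\otimes(-)^{\otimes j})_{h\Sigma_j}$. The Goodwillie spectral sequence of $F$ has $E^1$-page $\bigoplus_j\pi_*D_j(\Sigma^\infty F)$ and converges strongly to $\pi_*F$ \cite{Goo03}. We now know that the fiber of $u$ is $(n+1)$-connective, hence so is the fiber of each $D_j(u)$. In total degree $n$, the $E^1$-page is therefore
$$\bigoplus_j\pi_nD_j(E)=\pi_n\free E\cong\pi_nF.$$
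This group is finite and has the order of the abutment, so no nonzero differential lands in degree $n$. It follows that $\pi_{n+1}F\to\pi_{n+1}^sF$ is onto. Its source is zero, because $F$ is $n$-truncated.
\end{proof}

Propositions \ref{noinfty}, \ref{noodd} and \ref{noeven} prove Theorem \ref{C} for $\LL$. Finally, let $r=2$ and consider $\LL(\Z)$. For $p$ odd, the values of $n$ used above are at most $2p-2$, so Lemma \ref{rings} reduces us to the case of $\LL$. For $p=2$ we have $n=3$. The proofs of Lemma \ref{cohomology} and Proposition \ref{noodd} then apply to free $\LL(\Z)$-algebras as they stand, since every map $E\to\Sigma^iH\F_2$ with $i\leq3$ comes from a unique homotopy class of $H\Z$-linear maps. This completes the proof of Theorem \ref{C}.

\end{document}
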